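\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Negative eigenvalues for signed potentials]{A short proof of the
Grigor'yan--Nadirashvili--Sire lower bound for the number of negative
eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the integral of a signed potential
bounds from below the number of negative eigenvalues of a Schr\"odinger
operator on a closed manifold.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension
$n\geq 2$, with Riemannian measure $\mu$ and Laplace--Beltrami operator
$\Delta$. For a real potential $V\in L^{\infty}(M)$, let $\N(V)$ count the
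negative eigenvalues of $-\Delta-V$ with multiplicity. Put
\[
\E_V(u,v)=\int_M\big(\langle\nabla u,\nabla v\rangle-Vuv\big)\,d\mu,
\qquad \E_V(u)=\E_V(u,u).
\]
By the minmax principle, $\N(V)$ is the largest dimension of a subspace of
$W^{1,2}(M)$ on which $\E_V$ is negative definite. By density, such a subspace
can be found inside $C^{\infty}(M)$.

Estimates of $\N(V)$ from above are classical (see, for instance,
\cite{LiYau}). This note is about the following estimate from below, due to
Grigor'yan, Nadirashvili and Sire \cite[Theorem 1.1]{GNS}.

\begin{theorem}\label{main}
Every $V\in L^{\infty}(M)$ satisfies
\begin{equation}\label{NV}
\N(V)\geq\frac{C}{\mu(M)^{n/2-1}}\left(\int_M V\,d\mu\right)_{+}^{n/2}.
\end{equation}
The constant $C>0$ is determined by the genus of $M$ if $n=2$, and by the
conformal class of $M$ if $n>2$.
\end{theorem}

For $V\geq0$ this is a result of Grigor'yan, Netrusov and Yau \cite{GNY}. It
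rests on their decomposition of a metric measure space by annuli, which
develops the work of Korevaar \cite{Kor}. Non-orientable surfaces were added
by Kokarev \cite{Kok}. The signed case, conjectured in \cite{GNY}, is reduced
in \cite{GNS} to the non-negative one by maximizing $\int_M V\,d\mu$ under
bounds on $\N(V)$ and $\|V\|_{L^\infty}$. The hard step is to show that a
maximizer is non-negative. It uses perturbation theory for multiple
eigenvalues, Poisson kernel estimates, the Harnack inequality, $W^{2,p}$
estimates and a balayage of measures. The later papers \cite{KNPP,Kok} quote
that argument, and we know of no other.

We keep the plan of reducing to non-negative potentials, but we leave $V$
fixed and minimize $\E_V(u)$ over the functions with $|u|\leq1$. The Lagrange
multiplier of this constraint is a potential $W$ with
\[
0\leq W\leq V_+,\qquad \int_M W\,d\mu\geq\int_M V\,d\mu,\qquad \N(W)\leq\N(V).
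\]
Hence, as in \cite{GNS}, any constant that works in \eqref{NV} for
non-negative potentials works for all potentials. This is proved in
Section~\ref{SecVar}, without eigenfunctions or elliptic regularity, and it
replaces the whole argument of \cite{GNS}. The two devices used there are
classical: an inequality of Lewy--Stampacchia type for the obstacle problem
\cite{LS}, and Jacobi's ground state substitution.

A reader who accepts the result of \cite{GNY}, as \cite{GNS} does, can stop
after Section~\ref{SecAssuming}. The rest of the note gives a short proof of
that result too, in which the annuli decomposition is not needed. Test
functions with disjoint supports and the conformal invariance of the
$n$-energy are used as in \cite{Kor,GNY}, and branched coverings of the sphere
as in \cite{YY} and, for non-orientable surfaces, \cite{Kar,Kok}. The supports
come from a greedy choice of cubes; a greedy choice of balls of one fixed
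radius appears in Colbois and Maerten \cite{CM}. The saving is that we
estimate only the \emph{sum} of the energies of the test functions, so the
shape of their supports does not matter.

On a surface of genus $\gamma$ the proof gives
\[
\N(V)\geq\frac{c}{\gamma+1}\int_M V\,d\mu
\]
with an absolute constant $c>0$. Here and below, the genus of a non-orientable
surface means that of its orientable double cover.

\section{A variational problem}\label{SecVar}

Given $V\in L^\infty(M)$, we look for $u\in W^{1,2}(M)$ solving
\begin{equation}\label{optim}
\E_V(u)\rightarrow\min\quad\text{subject to}\quad |u|\leq1\ \text{a.e.}
\end{equation}
For admissible $u$ we have
$\E_V(u)\geq\int_M|\nabla u|^2d\mu-\int_M|V|\,d\mu$, so a minimizing sequence
is bounded in $W^{1,2}(M)$. A subsequence converges weakly in $W^{1,2}(M)$ and
strongly in $L^2(M)$. Its limit is admissible and, by lower semicontinuity,
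solves \eqref{optim}. Fix a solution $h$.

\begin{lemma}\label{LemW}
There is a measurable function $W$ with $0\leq W\leq V_+$ such that
\begin{equation}\label{EL}
\E_V(h,h\varphi)=-\int_M W\varphi\,d\mu
\qquad\text{for all }\varphi\in C^\infty(M).
\end{equation}
\end{lemma}

\begin{proof}
Set $L(\varphi)=-\E_V(h,h\varphi)$. A non-negative distribution is a measure,
so by the Radon--Nikodym theorem it is enough to prove that
\[
0\leq L(\varphi)\leq\int_M V_+\varphi\,d\mu
\qquad\text{for all smooth }\varphi\geq0.
\]
The function $u_t=(1+t\varphi)h$ satisfies
\begin{equation}\label{ut}
\E_V(u_t)=\E_V(h)-2tL(\varphi)+O(t^2).
\end{equation}
For small $t<0$ it is admissible, which gives $L(\varphi)\geq0$.

For $t>0$ we use the admissible function $v_t=\max(-1,\min(u_t,1))$. We have
$|\nabla v_t|\leq|\nabla u_t|$ and $|h|\leq|v_t|\leq|u_t|$. In particular,
\[
0\leq u_t^2-v_t^2\leq u_t^2-h^2\leq 2t\varphi+t^2\varphi^2,
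\]
and therefore
\[
\E_V(h)\leq\E_V(v_t)\leq\E_V(u_t)+2t\int_M V_+\varphi\,d\mu+O(t^2).
\]
Inserting \eqref{ut}, dividing by $2t$ and letting $t\to0$, we get the upper
bound.
\end{proof}

\begin{lemma}\label{LemCompare}
The potential $W$ of Lemma \ref{LemW} satisfies
\[
\int_M W\,d\mu\geq\int_M V\,d\mu\qquad\text{and}\qquad\N(W)\leq\N(V).
\]
\end{lemma}

\begin{proof}
Take $\varphi=1$ in \eqref{EL}. Since the constant $1$ is admissible in
\eqref{optim},
\[
\int_M W\,d\mu=-\E_V(h)\geq-\E_V(1)=\int_M V\,d\mu .
\]
Next take $\varphi=f^2$ with $f\in C^\infty(M)$. The identity
\[
|\nabla(hf)|^2=h^2|\nabla f|^2+\langle\nabla h,\nabla(hf^2)\rangle
\]
and the bound $h^2\leq1$ give
\[
\E_V(hf)=\int_M h^2|\nabla f|^2d\mu-\int_M Wf^2d\mu\leq\E_W(f).
\]
Let $\E_W$ be negative definite on a subspace $E\subset C^\infty(M)$ of
dimension $\N(W)$. Then $\E_V(hf)<0$ for every $f\in E\setminus\{0\}$. Thus
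$f\mapsto hf$ is injective on $E$, and $\E_V$ is negative definite on the
image. Hence $\N(V)\geq\N(W)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

What remains is the non-negative case, which is known from \cite{GNY,Kok} and
is proved again below.

\begin{lemma}\label{LemPos}
There is $C>0$, depending only on the genus if $n=2$ and only on the conformal
class if $n>2$, such that \eqref{NV} holds for all non-negative potentials in
$L^\infty(M)$.
\end{lemma}

\subsection{Proof of Theorem \ref{main} assuming Lemma \ref{LemPos}}
\label{SecAssuming}

Given $V$, let $W$ be the bounded non-negative potential of Lemma \ref{LemW}.
By Lemmas \ref{LemCompare} and \ref{LemPos},
\[
\mu(M)^{n/2-1}\N(V)\geq\mu(M)^{n/2-1}\N(W)
\geq C\Big(\int_M W\,d\mu\Big)^{n/2}
\geq C\Big(\int_M V\,d\mu\Big)_+^{n/2}.
\]
This is \eqref{NV}, with the constant of Lemma \ref{LemPos}. \qed

\subsection{Two auxiliary results}

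By a cube with centre $y\in\R^m$ and radius $r>0$ we mean the set
$Q=\{z\in\R^m:\|z-y\|_\infty\leq r\}$. The concentric cube of radius $3r$ is
denoted by $3Q$. We write $|D\Phi|$ for the operator norm of the differential
of a map $\Phi$ from $M$ to Euclidean space.

\begin{lemma}\label{LemMap}
There is a Lipschitz map $\Phi:M\to\R^m$ with finite fibres such that, for all
$r>0$ and all cubes $Q$ of radius $r$,
\begin{equation}\label{growth}
\int_{\Phi^{-1}(Q)}|D\Phi|^n\,d\mu\leq Ar^n .
\end{equation}
If $n>2$, then $m$ and $A$ depend only on the conformal class. If $n=2$, then
$m=3$ and $A=24\pi(\gamma+1)$, where $\gamma$ is the genus.
\end{lemma}

\begin{proof}
For $n>2$ fix a smooth embedding $\Phi:M\to\R^m$, chosen independently of $g$.
It is bi-Lipschitz onto its image, and geodesic balls of radius $r$ have
measure $O(r^n)$, so \eqref{growth} holds for some $A$. The measure
$|D\Phi|^nd\mu$ is the same for all metrics conformal to $g$, so the same $A$
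serves for all of them.

Let $M$ be an orientable surface. By the Riemann--Roch theorem, a compact
Riemann surface of genus $\gamma$ has a non-constant meromorphic function of
degree at most $\gamma+1$ (see \cite[\S16]{For}). View it as a map
$\Phi:M\to\mathbb{S}^2\subset\R^3$. By conformality its Jacobian is
$|D\Phi|^2$. The set $\mathbb{S}^2\cap Q$ lies in a spherical cap of chordal
radius $2\sqrt3\,r$, so its area is at most $12\pi r^2$. Hence the integral in
\eqref{growth} is at most $12\pi(\gamma+1)r^2$.

If $M$ is not orientable, take such a meromorphic function $f$ on the
orientable double cover. The deck involution $\sigma$ is antiholomorphic, so
$f^*=\overline{f\circ\sigma}$ is meromorphic. One of $f+f^*$ and $i(f-f^*)$ is
non-constant; call it $F$. It has degree at most $2(\gamma+1)$, and
$F\circ\sigma=\overline F$. View $F$ as a map to $\mathbb{S}^2$, with complex
conjugation acting as the reflection in the third coordinate. Then
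$(F_1,F_2,|F_3|)$ descends to a Lipschitz map $\Phi$ on $M$ with finite
fibres. The lift of $\Phi^{-1}(Q)$ lies in $F^{-1}(Q\cup Q')$, where $Q'$ is
the mirror image of $Q$. The integral of $|DF|^2$ over this set is at most
$48\pi(\gamma+1)r^2$, and the integral in \eqref{growth} is at most half of
that.
\end{proof}

\begin{lemma}\label{LemCubes}
Let $\nu\neq0$ be a finite Borel measure on $\R^m$ with compact support and no
atoms. For every integer $k\geq1$ there are cubes $Q_1,\dots,Q_k$ such that
\[
\nu\Big(Q_j\setminus\bigcup_{i<j}3Q_i\Big)\geq a:=\frac{\nu(\R^m)}{4^mk},
\qquad j=1,\dots,k.
\]
\end{lemma}

\begin{proof}
Write $\nu_j$ for the restriction of $\nu$ to the complement of
$\bigcup_{i<j}3Q_i$. We choose the cubes one after another so that
\[
\nu_j(Q_j)\geq a\qquad\text{and}\qquad\nu_j(3Q_j)\leq4^ma .
\]
Suppose that $j\leq k$ and that $Q_1,\dots,Q_{j-1}$ have been chosen. Then
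\[
\nu_j(\R^m)\geq\nu(\R^m)-(j-1)4^ma>a,
\]
so there are cubes $Q$ with $\nu_j(Q)\geq a$. The infimum $s$ of their radii
is positive, since otherwise a sequence of them would shrink to an atom. Let
$Q_j$ be one of these cubes whose radius is less than $4s/3$. Then $3Q_j$ is a
union of $4^m$ cubes of radius less than $s$, and each of those has
$\nu_j$-measure less than $a$.
\end{proof}

\subsection{Proof of Lemma \ref{LemPos}}

Let $0\leq W\in L^\infty(M)$. We may assume that $I=\int_MW\,d\mu>0$. Then
$\E_W(1)<0$, so $N=\N(W)\geq1$. Take $\Phi$ from Lemma \ref{LemMap}, and let
$\nu$ be the image of the measure $W\,d\mu$ under $\Phi$. It has no atoms,
because the fibres of $\Phi$ are finite. Lemma \ref{LemCubes} with $k=2N$
yields cubes $Q_j$, with centres $y_j$ and radii $r_j$, say. Define Lipschitz
functions on $M$ by
\[
\rho_j=\frac{\|\Phi-y_j\|_\infty}{r_j},\qquad
u_j=\big(\min\{1,\ 2-\rho_j,\ \rho_1-2,\ \dots,\ \rho_{j-1}-2\}\big)_+ .
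\]
Since $u_j=1$ on $\Phi^{-1}\big(Q_j\setminus\bigcup_{i<j}3Q_i\big)$, we have
\begin{equation}\label{mass}
\int_M Wu_j^2\,d\mu\geq a=\frac{I}{2\cdot4^mN}.
\end{equation}
If $i<j$, then $\rho_i<2$ on $\{u_i>0\}$ and $\rho_i>2$ on $\{u_j>0\}$. Thus
the sets $\{u_j>0\}$ are pairwise disjoint. Recall that the gradients of two
Lipschitz functions agree a.e.\ on the set where the functions agree. In
particular, at almost every point at most one of the $\nabla u_j$ is non-zero.
We estimate the integral of
\[
G=\sum_{j=1}^{2N}|\nabla u_j|^2
\]
from both sides.

The functions $u_j$ are pairwise orthogonal for $\E_W$, so at most $N$ of them
have $\E_W(u_j)<0$. By \eqref{mass}, each of the others has
$\int_M|\nabla u_j|^2d\mu\geq a$. Therefore
\begin{equation}\label{lower}
\int_M G\,d\mu\geq Na=\frac{I}{2\cdot4^m}.
\end{equation}

At each point, $u_j$ equals $0$, $1$ or $\pm(\rho_i-2)$ for some $i$, and in
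the last case $\rho_i\leq3$. So, almost everywhere, either $G=0$ or
$G=|\nabla\rho_i|^2$ for some $i$ with $\rho_i\leq3$. Since
$|\nabla\rho_i|\leq|D\Phi|/r_i$, it follows from \eqref{growth} that
\begin{equation}\label{upper}
\int_M G^{n/2}d\mu
\leq\sum_{i=1}^{2N}\frac1{r_i^{n}}\int_{\Phi^{-1}(3Q_i)}|D\Phi|^n\,d\mu
\leq 2N\cdot3^nA .
\end{equation}
By \eqref{lower}, H\"older's inequality and \eqref{upper},
\[
\Big(\frac{I}{2\cdot4^m}\Big)^{n/2}
\leq\mu(M)^{n/2-1}\int_M G^{n/2}d\mu
\leq 2\cdot3^nA\,\mu(M)^{n/2-1}N .
\]
This is \eqref{NV} for $W$, with $C^{-1}=2A\,(18\cdot4^m)^{n/2}$. By Lemma
\ref{LemMap}, this constant has the required dependence. \qed

\end{document}
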